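\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Th}{\mu_{Th}}

\begin{document}

\title[Growth of the Torelli group]{Orbit growth in Teichm\"uller space\\ -- The Torelli group and the handlebody group --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the critical exponents of the Torelli group and the handlebody group of genus $g\ge 2$ for the Teichm\"uller distance. Both lie between $5g-6$ and $1+\sqrt{7(g-1)(5g-7)}$. Thus they fall short of the exponent $6g-6$ of the mapping class group by more than $g/12$. The upper bound comes from a pointwise differential inequality for the period matrix with respect to the Levi form of extremal length. It also gives large deviation bounds for the action of mapping classes on homology, with rates linear in the genus.
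\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$. The mapping class group $\Mod_g$ acts on the Teichm\"uller space $\T_g$, preserving the Teichm\"uller distance $d_T$. For a subgroup $\Gamma$ and $x\in\T_g$, put
\[
N_\Gamma(R)=\#\{\phi\in\Gamma\mid d_T(x,\phi x)\le R\},\qquad
\delta(\Gamma)=\limsup_{R\to\infty}\frac{\log N_\Gamma(R)}{R}.
\]
The \emph{critical exponent} $\delta(\Gamma)$ does not depend on $x$, and $\delta(\Mod_g)=6g-6$ by Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}. We ask how much of this growth remains in the Torelli group $\mathcal I_g$ and in the handlebody group $\mathcal H_g$. In particular, do the ratios of their exponents to $6g-6$ stay away from $1$ as $g\to\infty$? We prove that they do.

\subsection{The cusp of the modular surface and a dictionary}
On the upper half-plane, the function $(\im\tau)^s$ with $0<s<1$ is a positive eigenfunction of the Laplacian. It is invariant under the stabilizer of the cusp $\infty$. At $s=1/2$ its eigenvalue forces this stabilizer to grow with at most half the exponent of the modular group.

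The function $\im\tau$ plays two roles here. It is the reciprocal of an extremal length, and it is the imaginary part of a period. In higher genus these are different functions, and we use one to differentiate the other, as in Table \ref{table}.

\begin{table}[h]
\begin{tabular}{|c|c|}\hline
Upper half-plane & Teichm\"uller space $\T_g$\\ \hline\hline
Cusp $\infty$ & Pants decomposition $P$\\ \hline
$1/\im\tau$ & Extremal length $E$ of $P$\\ \hline
$\im\tau$ & $\det\im\Omega$\\ \hline
Laplacian & Trace against the Levi form of $E$\\ \hline
Eigenvalue equation & Differential inequality\\ \hline
Closed horocycles & Level sets of $E$ modulo twists\\ \hline
\end{tabular}
\medskip
\caption{From genus one to genus $g$}\label{table}
\end{table}

\subsection{Results}
A \emph{Lagrangian lattice} is a direct summand $\Lambda$ of $H_1(\Sigma_g;\mathbb Z)$ of rank $g$ on which the intersection form vanishes. Let $\Gamma_\Lambda$ be its stabilizer in $\Mod_g$. This group contains $\mathcal I_g$. It contains $\mathcal H_g$ when $\Lambda$ is spanned by the meridians of the handlebody.

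\begin{theorem}[Linear growth gap]\label{thm:main}
Let $g\ge2$, and let $\Gamma$ be $\mathcal I_g$, $\mathcal H_g$ or $\Gamma_\Lambda$. Then
\[
5g-6\ \le\ \delta(\Gamma)\ \le\ \delta_g:=1+\sqrt{7(g-1)(5g-7)}.
\]
Moreover, $N_\Gamma(R)=O(e^{\delta_gR})$.
\end{theorem}

Since $7(g-1)(5g-7)=(6g-7)^2-g^2$, the theorem gives
\[
\frac{g}{12}<(6g-6)-\delta(\Gamma)\le g .
\]
So the gap has order exactly $g$, and $\delta(\Gamma)<\frac{71}{72}(6g-6)$ in every genus. For instance, $4\le\delta(\mathcal I_2)\le1+\sqrt{21}$. We do not determine the exact exponents.

The upper bound is a case of an estimate for the whole mapping class group. Take a symplectic basis $\{a_j,b_j\}$ of $H_1(\Sigma_g;\mathbb Z)$ such that the $a_j$ span $\Lambda$. Let $\Omega(x)$ be the period matrix of $x\in\T_g$, and set
\[
\Delta_\Lambda(x)=\det\im\Omega(x).
\]
This function depends only on $\Lambda$. Indeed, $\|\Lambda\|_x:=\Delta_\Lambda(x)^{-1/2}$ is the covolume of $\Lambda$ for the Hodge norm of $x$.

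\begin{theorem}[Moment estimate]\label{thm:moment}
For $0<s<1$, put
\[
\delta_g(s)=1+\sqrt{(6g-7)^2-4s(1-s)g^2}.
\]
There is $C=C(x,\Lambda,s)$ such that, for all $R\ge0$,
\[
\sum_{\phi\in\Mod_g,\ d_T(x,\phi x)\le R}\Delta_\Lambda(\phi x)^s\ \le\ Ce^{\delta_g(s)R}.
\]
\end{theorem}

Note that $\delta_g(1/2)=\delta_g$.

\subsection{Applications}
The first application bounds the number of mapping classes which expand a Lagrangian lattice slowly.

\begin{corollary}[Large deviations]\label{cor:LD}
Let $0\le\beta<g^2/(6g-7)$. The number of $\phi\in\Mod_g$ with $d_T(x,\phi x)\le R$ and $\|\phi\Lambda\|_x\le e^{\beta R}$ is $O(e^{\gamma R})$, where
\[
\gamma=1+\beta+\sqrt{7(g-1)(5g-7)(1-\beta^2/g^2)}<6g-6 .
\]
\end{corollary}

We call a pants decomposition \emph{adapted to $\Lambda$} if its curves are nonseparating and their homology classes span $\Lambda$. Mirzakhani \cite{Mir} showed that the number of pants decompositions of a given type and of length at most $L$ grows like $L^{6g-6}$.

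\begin{corollary}[Pants decompositions]\label{cor:pants}
On a closed hyperbolic surface of genus $g$, there are $O(L^{\delta_g})$ pants decompositions adapted to $\Lambda$ of total length at most $L$. In particular, this bound holds for pants decompositions by nonseparating meridians of a handlebody.
\end{corollary}

\subsection{History and method}
\subsubsection*{Growth of normal subgroups}
For compact hyperbolic manifolds, the work of Brooks \cite{Br} and Sullivan \cite{Su} shows that a normal subgroup has full growth exactly when the quotient is amenable. Coulon, Dougall, Schapira and Tapie \cite{CDST} extended this to many actions on Gromov hyperbolic spaces. Teichm\"uller space is not Gromov hyperbolic, but pseudo-Anosov classes are strongly contracting (Minsky \cite{Min96}). From this, Arzhantseva and Cashen \cite{AC} obtained $\delta(N)>3g-3$ for every infinite normal subgroup $N$ of $\Mod_g$. Coulon \cite{Co} proved that, in the presence of a contracting element, passing to a normal subgroup with amenable quotient preserves the exponent. Our lower bound for $\mathcal I_g$ uses his theorem.

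Miyachi \cite{Miy26} used the period map to show that the conical limit set of $\mathcal I_g$ is null for the Thurston measure. That result gives no rate. We know of no earlier explicit upper bound below $6g-6$ for either group.

\subsubsection*{Why the Levi form?}
We follow the classical principle that a positive supersolution bounds a critical exponent (cf.\ \cite{Su}). Kontsevich \cite{Ko} and Forni \cite{Fo} computed the Laplacian of $\log\Delta_\Lambda$ along Teichm\"uller disks. A disk sees only one complex direction. We take instead the trace over all $3g-3$ directions, with respect to the Levi form of an extremal length function $\|q\|$. The trace turns out to be $-\frac12\int K^2/|q|$, where $K$ is the Bergman density. By the Cauchy--Schwarz inequality it is at most $-g^2/(2\|q\|)$ at every point, in the thick and thin parts alike. The Levi form and the Monge--Amp\`ere measure of extremal length, which we need for this step and for averaging, were computed by Miyachi \cite{Miy17,Miy23} (see also Liu and Su \cite{LS} and Dumas \cite{Du}).

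\subsection{About this paper}
We treat tori as a model in \S\ref{sec:torus} and collect background in \S\ref{sec:teich} and \S\ref{sec:ext}. The differential inequality is proved in \S\ref{sec:MA} and integrated in \S\ref{sec:average}. Theorem \ref{thm:moment}, the upper bound and the corollaries follow in \S\ref{sec:count}. The lower bound is proved in \S\ref{sec:lower}.

We write $n=3g-3$ throughout. The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on fixed data such as $g$, $x$, $\Lambda$ and $s$.

\section{The one dimensional case}\label{sec:torus}
Let $\tau=u+iy$ represent the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, and let $\Lambda$ be generated by the curve with period $1$. This curve has extremal length $E=1/y$, and $\Delta_\Lambda=y$. The Levi form of $E$ is $|d\tau|^2/(2y^3)$. The associated trace operator is $\square=2y^3\partial_\tau\partial_{\bar\tau}$, and
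\[
\square\, y^s=-\frac{s(1-s)}{2E}\,y^s .
\]
The measure $dd^cE$ is a multiple of $y^{-3}du\,dy=dm\,dt$, where $m=1/y$ and $t=u/y$.

With $g=n=1$, the exponent $1+\sqrt{(2n-1)^2-4s(1-s)g^2}$ becomes $2-2s$ for $s\le1/2$. This is the true growth exponent in $L$ of the sum of $|p\tau+q|^{-2s}$ over coprime pairs with $|p\tau+q|\le L$. At $s=1/2$ it equals $1$, the exponent of the parabolic group $\Gamma_\Lambda$. Thus our upper bound is sharp in the model case.

\section{Teichm\"uller theory}\label{sec:teich}
\subsection{Cotangent vectors}
Let $M$ be the Riemann surface underlying $x\in\T_g$. The holomorphic cotangent space at $x$ is the space $Q_x$ of holomorphic quadratic differentials on $M$. A tangent vector $v$ represented by a Beltrami differential $\mu$ pairs with $\varphi\in Q_x$ by $\langle v,\varphi\rangle=\int_M\mu\varphi$. Integrals of densities are taken against Euclidean area in local coordinates. The Teichm\"uller norm is dual to $\|\varphi\|=\int_M|\varphi|$.

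\subsection{Period matrices}
Let $\omega_1,\dots,\omega_g$ be the holomorphic $1$-forms dual to $a_1,\dots,a_g$, and put $Y=\im\Omega$. Then $Y_{jk}=\int_M\omega_j\overline{\omega_k}$. Hence $\theta=Y^{-1/2}\omega$ is an orthonormal basis of holomorphic $1$-forms. The \emph{Bergman density} $K=\sum_j|\theta_j|^2$ satisfies $\int_MK=g$.

The map $\Omega$ is holomorphic, and Rauch's formula \cite{Ra} reads $\partial\Omega_{jk}=-2i\,\omega_j\omega_k$. Therefore $Y$ is pluriharmonic and $\partial Y_{jk}=-\omega_j\omega_k$. Differentiating $\log\det Y$ gives
\begin{equation}\label{eq:rauch}
\partial\log\Delta_\Lambda=-\sum_j\theta_j^2,\qquad
\partial\bar\partial\log\Delta_\Lambda[v,\bar v]=-\sum_{j,k}|\langle v,\theta_j\theta_k\rangle|^2 .
\end{equation}
Since $\|\sum_j\theta_j^2\|\le g$, the function $\log\Delta_\Lambda$ is Lipschitz for $d_T$. We also have $\Delta_{\phi\Lambda}(\phi x)=\Delta_\Lambda(x)$ for $\phi\in\Mod_g$.

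For $\mathbf c\in\mathbb R^g$,
\begin{equation}\label{eq:dirichlet}
\mathbf c^TY\mathbf c=\min\Big\{\int_M|\alpha|^2\ \Big|\ \alpha\text{ a real closed $L^2$ form with $a$-periods }\mathbf c\Big\}.
\end{equation}
Indeed, harmonic projection does not increase the norm. A harmonic form with these periods is $\operatorname{Re}\sum z_j\omega_j$ with $\operatorname{Re}\mathbf z=\mathbf c$, and its squared norm is $\bar{\mathbf z}^TY\mathbf z$.

\section{Extremal length geometry}\label{sec:ext}
\subsection{Measured foliations}
Let $\MF$ be the space of measured foliations and $i(\cdot,\cdot)$ the intersection number. For $F\in\MF\setminus\{0\}$ and $x\in\T_g$, there is a unique $q_{F,x}\in Q_x$ with vertical foliation $F$ (Hubbard and Masur \cite{HM}). The extremal length
\[
E_F(x)=\Ext_x(F)=\|q_{F,x}\|
\]
is continuous in $(x,F)$ and homogeneous of degree two in $F$.

Two foliations $F,G$ are \emph{transverse} if $i(F,H)+i(G,H)>0$ for all $H\neq0$. Taking vertical and horizontal foliations is a homeomorphism from the bundle of nonzero quadratic differentials onto the open set of transverse pairs (Gardiner and Masur \cite{GM}). Let $\Psi_F(x)$ be the horizontal foliation of $q_{F,x}$. Then $\Psi_F$ is a homeomorphism from $\T_g$ onto the set of foliations transverse to $F$.

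\subsection{Distance and lengths}
We use Kerckhoff's formula \cite{Ke} and Minsky's inequality \cite{Min93}:
\[
e^{2d_T(x,y)}=\max_{H\ne0}\frac{\Ext_y(H)}{\Ext_x(H)},\qquad i(G,H)^2\le\Ext_x(G)\Ext_x(H).
\]
With $x$ fixed, we write $|G|=\Ext_x(G)^{1/2}$. By compactness of the projectivization of $\MF$, any continuous function which is homogeneous of degree one and positive off the origin is comparable to $|\cdot|$. This applies to hyperbolic length.

\begin{lemma}\label{lem:fill}
If simple closed curves $\alpha_1,\dots,\alpha_k$ fill the surface, then
\[
\max_j|\phi\alpha_j|\asymp e^{d_T(x,\phi x)}\qquad(\phi\in\Mod_g).
\]
The same holds for punctured surfaces.
\end{lemma}

\begin{proof}
Put $d=d_T(x,\phi x)$. Kerckhoff's formula gives $|\phi\alpha_j|\le e^d|\alpha_j|$. It also gives $H$ with $|H|=1$ and $|\phi^{-1}H|=e^d$. Since the curves fill,
\[
e^d\le C\max_j i(\phi^{-1}H,\alpha_j)=C\max_j i(H,\phi\alpha_j)\le C\max_j|\phi\alpha_j|.\qedhere
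\]
\end{proof}

\subsection{Thurston measure}\label{subsec:DT}
The \emph{Thurston measure} $\Th$ is the volume of Thurston's symplectic form on $\MF$ (cf.\ \cite{Ma,PH}). Its normalization will not matter.

Let $P=\{P_1,\dots,P_n\}$ be a pants decomposition. The Dehn--Thurston coordinates of $G$ are $m_i=i(G,P_i)$ and the twist parameters $t_i$. In these coordinates $\Th$ is a constant multiple of $dm\,dt$, and $|G|\asymp\sum_i(m_i+|t_i|)$. The Dehn twist along $P_i$ replaces $t_i$ by $t_i\pm m_i$ and fixes the other coordinates.

\section{The Monge--Amp\`ere measure and the period matrix}\label{sec:MA}
\subsection{The Levi form}
A measured foliation is \emph{essentially complete} if the corresponding lamination is maximal. Such foliations are dense in $\MF$. For such an $F$, the differential $q=q_{F,x}$ has simple zeros for every $x$, and $E=E_F$ is smooth.

For a tangent vector $v$ at $x$, define $\eta_v\in Q_x$ by $\langle v,\varphi\rangle=\int_M\varphi\,\overline{\eta_v}/|q|$ for all $\varphi\in Q_x$. Gardiner's formula \cite{Ga} and Miyachi's formula \cite[Theorem 5.1]{Miy17} state that
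\[
\partial E=-q,\qquad \partial\bar\partial E[v,\bar v]=2\int_M\frac{|\eta_v|^2}{|q|}.
\]
Thus $dd^cE$ is a K\"ahler form, and the dual norm on $Q_x$ is
\begin{equation}\label{eq:dual}
|\varphi|_*^2=\frac12\int_M\frac{|\varphi|^2}{|q|}.
\end{equation}
Let $\square V$ be the trace of $\partial\bar\partial V$ with respect to $\partial\bar\partial E$. Then
\begin{equation}\label{eq:trace}
n\,dd^cV\wedge(dd^cE)^{n-1}=(\square V)(dd^cE)^n,\qquad \square E=n,\qquad |\partial E|_*^2=\frac E2 .
\end{equation}

\subsection{The Monge--Amp\`ere measure}
For arbitrary $F\ne0$, the function $E_F$ is a locally uniform limit of the smooth plurisubharmonic functions above. Hence
\[
\Theta_F=(dd^cE_F)^{n-1},\qquad \nu_F=(dd^cE_F)^n
\]
are closed positive currents in the sense of Bedford and Taylor \cite{BT}. We use their continuity theorem: wedge products of $dd^c$ of continuous plurisubharmonic functions converge weakly when the functions converge locally uniformly. In particular, $\Theta_F$ and $\nu_F$ depend continuously on $F$.

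\begin{proposition}[Monge--Amp\`ere measure]\label{prop:MA}
There is $c_g>0$ such that $\nu_F=c_g\Psi_F^*\Th$ for all $F\neq0$.
\end{proposition}

\begin{proof}
Suppose first that $F$ is essentially complete. Consider the imaginary parts of the periods of $\sqrt{q_{F,x}}$ on a symplectic basis of the odd homology of the double cover. Miyachi \cite{Miy23} showed that they are coordinates on $\T_g$ in which $\nu_F$ is $n!$ times Lebesgue measure.

Near a point where $q_{F,x}$ has no horizontal saddle connection, $\Psi_F$ is carried by the train track dual to a triangulation by saddle connections. Its weights are linear in these coordinates. The Thurston form is a fixed multiple of the intersection form on the odd homology (cf.\ \cite[\S3.2]{PH} and \cite[\S4]{Ma}), so the identity holds near such a point. The remaining points lie in countably many hyperplanes, and their images are not essentially complete. They form a null set for both measures.

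Both sides are continuous in $F$. For the right-hand side, let $\chi\in C_c(\T_g)$. The function $(F,G)\mapsto\chi(\Psi_F^{-1}(G))$, extended by zero to non-transverse pairs, is continuous. Its support is compact when $F$ ranges in a compact subset of $\MF\setminus\{0\}$. The general case therefore follows by density.
\end{proof}

\begin{corollary}\label{cor:ball}
Let $B$ be an open ball in $\T_g$ centered at $x$. There is $c>0$ such that $\nu_F(\phi B)\ge c\,E_F(\phi x)^n$ for all $F\ne0$ and $\phi\in\Mod_g$.
\end{corollary}

\begin{proof}
By equivariance we may take $\phi=1$, and by homogeneity $|F|=1$. The function $F\mapsto\nu_F(B)$ is lower semicontinuous. It is positive by Proposition \ref{prop:MA}, so it has a positive minimum on $\{|F|=1\}$.
\end{proof}

\subsection{The differential inequality}
Fix $0<s<1$, and put
\[
U=\Delta_\Lambda^{\,s},\qquad \kappa=\tfrac12s(1-s)g^2,\qquad (\mathcal Lf)(t)=\tfrac12tf''(t)+nf'(t).
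\]

\begin{proposition}[Supersolution]\label{prop:super}
Let $F\neq0$, $E=E_F$ and $f\in C^\infty(0,\infty)$. As measures on $\T_g$,
\begin{align}
n\,dd^cf(E)\wedge\Theta_F&=(\mathcal Lf)(E)\,\nu_F,\label{eq:radial}\\
n\,dd^cU\wedge\Theta_F&\le-\frac{\kappa}{E}\,U\,\nu_F.\label{eq:super}
\end{align}
\end{proposition}

\begin{proof}
Suppose that $F$ is essentially complete. Then \eqref{eq:radial} is immediate from \eqref{eq:trace}. The products $\theta_j\theta_k$ belong to $Q_x$, so \eqref{eq:rauch} and \eqref{eq:dual} give
\[
\square\log\Delta_\Lambda=-\sum_{j,k}|\theta_j\theta_k|_*^2=-\frac12\int_M\frac{K^2}{|q|}.
\]
Since $|\sum_j\theta_j^2|\le K$ pointwise, they also give
\[
|\partial\log\Delta_\Lambda|_*^2\le\frac12\int_M\frac{K^2}{|q|}.
\]
By the Cauchy--Schwarz inequality,
\[
g^2=\Big(\int_MK\Big)^2\le E\int_M\frac{K^2}{|q|}.
\]
Hence
\[
\frac{\square U}{U}=s\,\square\log\Delta_\Lambda+s^2|\partial\log\Delta_\Lambda|_*^2
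\le-\frac{s(1-s)}2\int_M\frac{K^2}{|q|}\le-\frac\kappa E ,
\]
which is \eqref{eq:super}.

For general $F$, take essentially complete $F_j\to F$. On a compact interval, $f$ is a difference of convex increasing functions. Thus $f(E_{F_j})$ is locally a difference of uniformly convergent plurisubharmonic functions. Both formulas pass to the limit by the continuity theorem.
\end{proof}

\section{Averaging over horospheres}\label{sec:average}
In this section we integrate \eqref{eq:super} over the level sets of the extremal length of a pants decomposition.

\subsection{The quotient by twists}
Pants decompositions adapted to $\Lambda$ exist. Indeed, thicken a trivalent graph of rank $g$ with no separating edge, and take the meridians dual to its edges. They span a Lagrangian lattice, and $\Mod_g$ is transitive on Lagrangian lattices.

Fix an adapted $P$. Put $F=\sum_iP_i$, and drop the subscript $F$ from $E$, $\Theta$ and $\nu$. The twist group $D\cong\mathbb Z^n$ of $P$ acts freely on $\T_g$ and preserves $F$ and $\Lambda$. Hence $E$, $U$, $\Theta$ and $\nu$ descend to the complex manifold $N=\T_g/D$.

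A foliation is transverse to $F$ exactly when all its coordinates $m_i$ are positive. Via $\Psi_F$, we regard $(m,t)$ as coordinates on $\T_g$. The differential $q_{F,x}$ decomposes the surface into $n$ flat cylinders of height $1$ and circumferences $m_i$. Therefore
\[
E=m_1+\dots+m_n .
\]
On $N$, each $t_i$ is taken modulo $m_i$. By Proposition \ref{prop:MA},
\begin{equation}\label{eq:push}
m_*\nu=c\,m_1\cdots m_n\,dm,\qquad E_*\nu=c'\,t^{2n-1}dt
\end{equation}
on $N$, where $t$ now denotes the coordinate of $(0,\infty)$.

\subsection{Periods near the cusp}
\begin{lemma}\label{lem:cusp}
For $b>0$, there are $c,C>0$ such that, on $\{E\le b\}$,
\[
\frac{c}{\min_im_i}\le\Delta_\Lambda\le\frac{C}{(m_1\cdots m_n)^2}.
\]
\end{lemma}

\begin{proof}
Orient $P_i$, and let $p_i\in\mathbb Z^g$ be the coordinates of its class in the basis $\{a_j\}$. The vectors $p_i$ are nonzero and span $\mathbb R^g$. A closed form with $a$-periods $\mathbf c$ has period $c_i=p_i\cdot\mathbf c$ on $P_i$.

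Such a form has energy at least $c_i^2/m_i$ on the $i$-th cylinder. By \eqref{eq:dirichlet}, $Y\ge\sum_ip_ip_i^T/m_i$. Each $p_i$ belongs to a basis chosen among $p_1,\dots,p_n$. Hence the Cauchy--Binet formula gives $\det Y\ge b^{1-g}/m_i$ for every $i$.

For the upper bound we construct a competitor in \eqref{eq:dirichlet}. Put $A=\max_i|c_i|/m_i$, and fix a cohomology class $\zeta$ with $a$-periods $\mathbf c$. The complement of the open cylinders consists of metric graphs, each a spine of a pair of pants. Such a spine is a theta graph, a dumbbell or a figure eight. In each case, every embedded cycle is a boundary curve of a cylinder. Thus $|\zeta(\gamma)|\le A\operatorname{length}(\gamma)$ for all loops $\gamma$ in a spine.

Fix a point $z_0$ in the universal cover of a spine. The function
\[
z\mapsto\inf_\gamma\big(A\,d(z,\gamma z_0)+\zeta(\gamma)\big),
\]
where $\gamma$ runs over the deck group, is finite and $A$-Lipschitz. Its differential descends to a form of size at most $A$ which represents $\zeta$ on the spine.

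These forms pull back to forms $\alpha_0,\alpha_1$ on the two ends of the $i$-th cylinder, both with period $c_i$. Write $\alpha_1-\alpha_0=dh$ with $|h|\le2Am_i$. Extend over the cylinder by $\alpha_0+d(uh)$, where $u\in[0,1]$ is the height. We obtain a closed form on $M$ with $a$-periods $\mathbf c$ and flat norm at most $CA$. Since the area is at most $b$, its energy is at most $CA^2$. Therefore $Y\le C\sum_ip_ip_i^T/m_i^2$. The upper bound follows from the Cauchy--Binet formula and $m_i\le b$.
\end{proof}

Consider a \emph{slab} $\{a\le E\le b\}\subset N$ with $0<a<b$. By the lower bound in Lemma \ref{lem:cusp}, $U$ is proper on the slab. By the upper bound and \eqref{eq:push}, $U$ is $\nu$-integrable on the slab, because $1-2s>-1$.

\subsection{Decay of the averages}
Put
\[
\sigma=\sqrt{(n-\tfrac12)^2-2\kappa}>0 .
\]
Then $\delta_g(s)=1+2\sigma$.

\begin{proposition}[Horospherical estimate]\label{prop:average}
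For $a>0$, there is $C>0$ such that
\[
\int_{\{a\le E\le\rho\}\subset N}U\,E^{-n}\,d\nu\le C\rho^{\sigma+1/2}\qquad(\rho\ge a).
\]
\end{proposition}

\begin{proof}
We begin with an integrated form of \eqref{eq:super}.

\begin{claim}\label{claim}
For every nonnegative $f\in C_c^\infty(0,\infty)$,
\[
\int_N\Big((\mathcal Lf)(E)+\frac{\kappa}{E}f(E)\Big)U\,d\nu\le0 .
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
For $k\ge1$, take a smooth concave nondecreasing function $h_k$ on $[0,\infty)$ which is the identity on $[0,k]$ and equals a constant $w_k$ on $[k+2,\infty)$. Put $W=h_k(U)$. Since $\Theta$ is positive and $h_k''\le0$, \eqref{eq:super} gives
\[
n\,dd^cW\wedge\Theta\le-\frac\kappa E\,h_k'(U)\,U\,\nu .
\]
The supports of $W-w_k$ and $f(E)$ meet in a compact set, because $U$ is proper on slabs. We may therefore integrate by parts against the closed current $\Theta$. By \eqref{eq:radial},
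\[
\int_N(W-w_k)(\mathcal Lf)(E)\,d\nu=n\int_Nf(E)\,dd^cW\wedge\Theta
\le-\kappa\int_N\frac{f(E)}{E}h_k'(U)\,U\,d\nu .
\]
The constant $w_k$ contributes nothing, since \eqref{eq:push} gives
\[
\int_N(\mathcal Lf)(E)\,d\nu=\frac{c'}2\int_0^\infty(t^{2n}f'(t))'\,dt=0 .
\]
Now let $k\to\infty$. We have $0\le h_k(U)\le U$ and $0\le h_k'\le1$, and $U$ is integrable on slabs. Dominated convergence proves the claim.
\end{proof}

Let $J$ be the pushforward of $UE^{-n-1/2}\nu$ under $\log E\colon N\to\mathbb R$. It is a locally finite positive measure. For $f(t)=t^{1/2-n}\psi(\log t)$, a direct computation gives
\[
\mathcal Lf+\frac\kappa tf=\tfrac12\,t^{-n-1/2}\,(\psi''-\sigma^2\psi)(\log t).
\]
Thus Claim \ref{claim} says that $J''\le\sigma^2J$ as distributions.

Let $j$ be the convolution of $J$ with a nonnegative function in $C_c^\infty(\mathbb R)$ which is at least $1$ on $[-1,1]$. Then
\[
\big(e^{-2\sigma r}(e^{\sigma r}j)'\big)'=e^{-\sigma r}(j''-\sigma^2j)\le0 .
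\]
Integrating twice from $\log a$, we get $J([r-1,r+1])\le j(r)\le Ce^{\sigma r}$ for $r\ge\log a$. The integral in the proposition equals $\int_{[\log a,\log\rho]}e^{r/2}\,dJ(r)$, so it is at most $C\rho^{\sigma+1/2}$.
\end{proof}

\section{Counting orbit points}\label{sec:count}
\subsection{Counting modulo twists}
We keep the notation of \S\ref{sec:average}.

\begin{proposition}\label{prop:cosets}
For $\rho\ge1$,
\[
\sum_{D\phi\in D\backslash\Mod_g,\ E(\phi x)\le\rho}U(\phi x)\le C\rho^{\delta_g(s)/2}.
\]
\end{proposition}

\begin{proof}
Take a ball $B$ around $x$ so small that $\phi B$ meets $B$ only if $\phi x=x$. Each $\phi B$ embeds in $N$. As $D\phi$ varies, the images overlap with multiplicity at most the order of the stabilizer of $x$.

The functions $\log E$ and $\log U$ are Lipschitz. Hence Corollary \ref{cor:ball} gives
\[
U(\phi x)\le C\int_{\phi B}UE^{-n}\,d\nu .
\]
The values $E(\phi x)$ are extremal lengths of multicurves on $x$, so they are bounded below by a positive constant. All the balls in question thus lie in a slab $\{a\le E\le C\rho\}$ with $a$ fixed. Summing and applying Proposition \ref{prop:average} completes the proof.
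\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}
To pass from cosets to group elements, we need several pants decompositions.

\begin{lemma}\label{lem:family}
There are $\epsilon>0$ and a finite family $\mathcal P$ of pants decompositions adapted to $\Lambda$ with the following property. For each $G\in\MF$, some $P\in\mathcal P$ satisfies $i(G,P_i)\ge\epsilon|G|$ for all $i$.
\end{lemma}

\begin{proof}
The group $\mathcal I_g$ contains a pseudo-Anosov class $\psi$ (Thurston \cite{Th}). Let $F^+$ be its attracting foliation. If $P$ is adapted to $\Lambda$, so is every $\psi^kP$, and each $\psi^kP_i$ converges projectively to $F^+$.

Let $G\ne0$. If $i(G,F^+)>0$, then $i(G,\psi^kP_i)>0$ for all $i$ when $k$ is large. Otherwise $G$ is a multiple of $F^+$, which meets every curve. These conditions are open in $G$, so compactness of $\{|G|=1\}$ gives the lemma.
\end{proof}

Fix filling curves $\alpha_1,\dots,\alpha_k$. For $P\in\mathcal P$ and $1\le j\le k$, let $S_{j,P}(R)$ be the set of $\phi\in\Mod_g$ such that
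\begin{enumerate}
\item $R-1<d_T(x,\phi x)\le R$;
\item $|\phi\alpha_j|=\max_l|\phi\alpha_l|$;
\item $i(\phi\alpha_j,P_i)\ge\epsilon|\phi\alpha_j|$ for all $i$.
\end{enumerate}
By Lemma \ref{lem:family}, these finitely many sets cover all $\phi$ satisfying (1).

Let $D$ be the twist group of $P$. Suppose that $\phi$ and $\tau\phi$ both lie in $S_{j,P}(R)$, where $\tau\in D$ twists $k_i$ times along $P_i$. Put $G=\phi\alpha_j$. By Lemma \ref{lem:fill}, $|G|\asymp|\tau G|\asymp e^R$. By \S\ref{subsec:DT},
\[
\epsilon\,|k_i|\,|G|\le|k_i|\,m_i(G)\le|t_i(G)|+|t_i(\tau G)|\le C|G| .
\]
Hence the $k_i$ are bounded, and each coset $D\phi$ contains a bounded number of elements of $S_{j,P}(R)$.

These elements satisfy $E(\phi x)\le e^{2R}E(x)$, where $E$ is the extremal length of $\sum_iP_i$. Proposition \ref{prop:cosets} now gives
\[
\sum_{\phi\in S_{j,P}(R)}U(\phi x)\le Ce^{\delta_g(s)R}.
\]
The function $U$ is the same for all $P\in\mathcal P$. Summing over $j$, over $P$ and over the radii $R,R-1,\dots$ proves Theorem \ref{thm:moment}. \qed

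\subsection{The upper bound and the corollaries}
If $\phi\in\Gamma_\Lambda$, then $\Delta_\Lambda(\phi x)=\Delta_\Lambda(x)$. Theorem \ref{thm:moment} with $s=1/2$ therefore gives $N_{\Gamma_\Lambda}(R)=O(e^{\delta_gR})$. This is the upper bound in Theorem \ref{thm:main} for all three groups.

\begin{proof}[Proof of Corollary \ref{cor:LD}]
We have $\|\phi\Lambda\|_x^{-2}=\Delta_\Lambda(\phi^{-1}x)$ and $d_T(x,\phi^{-1}x)=d_T(x,\phi x)$. By Theorem \ref{thm:moment}, the number in question is $O(e^{(\delta_g(s)+2s\beta)R})$. Put $A=7(g-1)(5g-7)$ and $w=1-2s$. The exponent is
\[
1+\sqrt{A+g^2w^2}+\beta(1-w).
\]
This strictly convex function of $w$ attains its minimum $\gamma$ at $w=\beta\sqrt A/(g\sqrt{g^2-\beta^2})$. The hypothesis on $\beta$ means that this point lies in $[0,1)$. The value at $w=1$ is $6g-6$, so $\gamma<6g-6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pants}]
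There are finitely many $\Mod_g$-orbits of pants decompositions, so it suffices to count in the orbit of one adapted $P$. If $\phi^{-1}P$ is also adapted, then $\phi\in\Gamma_\Lambda$ and $U(\phi x)=U(x)$. The length of $\phi^{-1}P$ is comparable to $E(\phi x)^{1/2}$. Apply Proposition \ref{prop:cosets} with $s=1/2$ and $\rho=CL^2$.
\end{proof}

\section{The lower bound}\label{sec:lower}
It remains to prove the first inequality of Theorem \ref{thm:main}. We find a subgroup of exponent at least $5g-6$ which acts trivially on $\Lambda$.

\subsection{A planar subgroup}
Represent the symplectic basis by simple closed curves $a_i,b_i$ which are disjoint, except that $a_i$ meets $b_i$ once. Cutting along the $a_i$ gives a sphere $Z$ with $2g$ holes. Let $H$ be the group generated by the Dehn twists along curves disjoint from all the $a_i$. There is a central extension
\[
1\to\mathbb Z^g\to H\to\mathrm{PMod}_{0,2g}\to1 ,
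\]
whose kernel is generated by the twists along the $a_i$. Here $\mathrm{PMod}_{0,2g}$ is the pure mapping class group of the sphere with $2g$ punctures (cf.\ \cite{FM}).

\begin{proposition}\label{prop:planar}
$\delta(H)\ge5g-6$.
\end{proposition}

\begin{proof}
The group $\mathrm{PMod}_{0,2g}$ has critical exponent $4g-6$ on its own Teichm\"uller space. This follows from Mirzakhani's count of the orbit of a filling multicurve (see \cite{ES}) and Lemma \ref{lem:fill}; see also \cite[\S7]{Ha}.

Fix a point $z$ of that space and simple closed curves $\gamma_1,\dots,\gamma_k$ filling $Z$. Regard $b_i$ as an arc in $Z$. If $\psi\in\mathrm{PMod}_{0,2g}$ satisfies $d_T(z,\psi z)\le R$, then Kerckhoff's formula gives
\[
i(\psi\gamma_j,\gamma_l)\le Ce^R,\qquad i(\psi b_i,\gamma_l)=i(b_i,\psi^{-1}\gamma_l)\le Ce^R .
\]
The $\gamma_l$ cut $Z$ into disks and boundary annuli. Hence the curves $\psi\gamma_j$ and the arcs $\psi b_i$ have representatives of length at most $Ce^R$ in a fixed hyperbolic metric on $\Sigma_g$. For the arcs, we let the endpoints slide on $\partial Z$.

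Close up the $i$-th arc by a short path along $a_i$. For any lift $\phi\in H$ of $\psi$, the resulting loop differs from $\phi b_i$ by a power of the twist along $a_i$. This twist fixes the other curves $\phi b_l$ and all the $\phi\gamma_j$. So we may choose $\phi$ such that all the curves $\phi a_i$, $\phi b_i$ and $\phi\gamma_j$ have length at most $Ce^R$. The bound persists, with a larger $C$, if we add up to $e^R$ twists along each $a_i$.

The curves $a_i,b_i,\gamma_j$ fill $\Sigma_g$. By Lemma \ref{lem:fill}, $\psi$ has at least $e^{gR}$ lifts $\phi$ with $d_T(x,\phi x)\le R+C$. Therefore $\delta(H)\ge(4g-6)+g$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Every simple closed curve in $Z$ bounds a disk in the handlebody with meridians $a_i$. Hence $H\subset\mathcal H_g\subset\Gamma_\Lambda$, which gives the lower bound for these two groups.

For the Torelli group we use Coulon's theorem \cite{Co}. Let a group $G$ act properly by isometries on a proper geodesic space, with a strongly contracting element. The theorem states that every normal subgroup of $G$ with amenable quotient has the same critical exponent as $G$.

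Take for $G$ the group of mapping classes acting trivially on $\Lambda$. It contains $H$ and $\mathcal I_g$. In particular it contains a pseudo-Anosov class, which is strongly contracting in $\T_g$ by \cite{Min96}. The quotient $G/\mathcal I_g$ is the additive group of integral symmetric $g\times g$ matrices, which is amenable. Thus
\[
\delta(\mathcal I_g)=\delta(G)\ge\delta(H)\ge5g-6 .
\]
This completes the proof. \qed

\section{Questions}
\subsection{}
Theorem \ref{thm:main} places all limit points of $\delta(\mathcal I_g)/g$ and $\delta(\mathcal H_g)/g$ in the interval $[5,\sqrt{35}]$.

\begin{question}
Do these sequences converge, and what are their limits?
\end{question}

The Cauchy--Schwarz inequality in Proposition \ref{prop:super} is close to equality only when $|q|$ is nearly proportional to the Bergman density. Controlling how often this happens should improve the upper bound.

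\subsection{}
Theorem \ref{thm:main} bounds the number of conjugacy classes of pseudo-Anosov elements of $\mathcal I_g$ whose axes meet a fixed compact part of moduli space. Our constants depend on the base point, so the remaining classes are not covered.

\begin{question}
Is the number of $\Mod_g$-conjugacy classes of pseudo-Anosov elements of $\mathcal I_g$ with dilatation at most $e^R$ bounded by $e^{(\delta_g+o(1))R}$?
\end{question}

\end{document}
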